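# A Hall condition for alternating 3-forms and coherent 3-Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith showed that the octonionic 3-form defines a Koszul 3-Calabi–Yau algebra. This algebra is graded coherent because it has a free ideal whose quotient is a noetherian domain. We determine all alternating 3-forms with these properties, in every dimension and characteristic. The criterion is an open condition of Hall type. It holds for every indecomposable semistable form, in particular for the Cartan 3-form of every complex simple Lie algebra. We also give a 3-form whose algebra is 3-Calabi–Yau but not coherent.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, $E$ a vector space of dimension $n\ge3$, and $V=E^*$. We regard $V^{\otimes i}$ as the multilinear forms on $E$, and $\Lambda^iV\subset V^{\otimes i}$ as the alternating ones. For $\omega\in\Lambda^3V$ and $y\in E$ put
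$$r_y=\omega(y,-,-)\in\Lambda^2V,\qquad A=A(\omega)=T(V)/(r_y:y\in E).$$
The relations are sums of commutators, so $A=U(L)$ for a graded Lie algebra $L$. We call $A$ *3-Calabi–Yau* (3-CY) if it has a finite resolution by finitely generated projective bimodules, and $\operatorname{Ext}^i_{A^e}(A,A^e)$ is $A$ for $i=3$ and zero otherwise.

### Previous results

- Smith [S] proved that $A(\omega)$ is Koszul and 3-CY for the octonionic form, where $n=7$. He and Piontkovski proved graded coherence by finding ideals that are free as left modules and have polynomial rings as quotients [S, Props. 7.3, 7.4].
- Suárez-Álvarez [SA] constructed 3-CY algebras in the same way from oriented Steiner triple systems.
- He, Van Oystaeyen and Zhang [HVZ] proved the 3-CY property for Ore extensions of graded 2-CY algebras by derivations killing the defining relation. They proved graded coherence under an extra hypothesis, which holds in the alternating case.
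- Dubois-Violette and Torrecillas [DT] determined the forms with $A(\omega)$ 3-CY for $n\le7$. They showed that their criterion fails for $n=8$.

Every alternating form covered by these positive results has a contraction $r_y$ of rank $n-1$. In particular, $n$ is odd in all of them.

### New results

Consider the following condition.

> **(H)** If $I,P\subset E$ are nonzero subspaces with $\omega(I,P,E)=0$, then $\dim I+\dim P<n$.

Equivalently, for each nonzero proper subspace $I$, the relations $r_y$ $(y\in I)$ cannot be written using only $\dim I$ linear combinations of the generators.

**Theorem A.** *The following are equivalent.*

(a) *$\omega$ satisfies* (H).

(b) *$A$ is 3-CY, and $L_{\ge\nu}$ is a free Lie algebra for some $\nu$.*

(c) *$A$ is 3-CY and has a graded ideal $\mathfrak a$, free as a left module, such that $A/\mathfrak a$ is a noetherian domain.*

*If they hold, then $A$ is Koszul with Hilbert series $(1-nt+nt^2-t^3)^{-1}$. It is graded coherent, and it is also coherent as an ungraded ring. Moreover*
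$$D^b(\operatorname{qgr}A)\simeq D^b\left(\operatorname{mod}\begin{pmatrix}k&A_1&A_2\\0&k&A_1\\0&0&k\end{pmatrix}\right),$$
*where $\operatorname{qgr}A$ is the category of finitely presented graded modules modulo the finite-dimensional ones.*

Call $\omega$ *decomposable* if $E=E'\oplus E''$ with both summands nonzero and $\omega(E',E'',E)=0$. Call it *semistable* if $0$ is not in the closure of its $SL(E)$-orbit.

**Corollary B.**

1. *If $\omega$ is semistable, then $A(\omega)$ is Koszul, coherent, and a free product of 3-CY algebras. It is 3-CY if and only if $\omega$ is indecomposable, and in that case* (H) *holds.*
2. *Every nonzero invariant alternating 3-form on an irreducible representation of a connected semisimple group satisfies* (H).
3. *For every $n\ge7$, even or odd,* (H) *defines a nonempty Zariski open subset of $\Lambda^3V$.*
4. *If some $r_y$ has rank $n-1$, then* (H) *holds.*

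Smith's algebra is the case of part 2 where $G_2$ acts on $k^7$. The Cartan 3-forms of the complex simple Lie algebras give coherent 3-CY algebras with symmetry of every simple type. Part 4 recovers the earlier positive results on alternating forms.

Coherence does not follow from the 3-CY property.

**Proposition C.** *For $n=8$ and $\omega=\sum_{i,j=1}^2u_i\wedge w_j\wedge z_{ij}$, the algebra $A(\omega)$ is Koszul and 3-CY but not graded coherent.*

Gélinas [G, §6.2] disproved Bondal's coherence conjecture for regular algebras in every global dimension at least 4. Proposition C gives a counterexample in dimension 3. I do not know whether "3-CY and coherent" alone implies (H).

### Method

The main task is to show that the Jacobian matrix of the relations has rank $n-1$ over the enveloping algebra of a nilpotent quotient of $L$. Sections 2–4 develop a rank theory for algebras with few relations. Section 5 applies it to two subalgebras of $A$.

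Several ideas are borrowed. Inner rank and Sylvester's inequality are used as by Cohn and Dicks–Sontag [DS]. Section 3 was suggested by Adian's cycle-free presentations of monoids. Section 4 is a Lie analogue of a theorem of Jaikin-Zapirain [J]. The extremal choice in Section 5 imitates a Thurston norm minimizing surface. Deducing freeness and coherence from homology over a skew field is familiar for groups; see [FS].

## 2. A rank inequality for alternating forms

For a space $S$ of alternating bilinear forms, let $\operatorname{rad}S$ be their common kernel and put $f(S)=\operatorname{codim}\operatorname{rad}S$. We say that $R\subset\Lambda^2V$ has *surplus at least $d$* if
$$f(S)\ge\dim S+d\quad\text{for every nonzero subspace }S\subset R.$$
In Sections 2–4, $V=E^*$ is any nonzero finite-dimensional space and $R$ has surplus at least $d\ge1$.

**Proposition 2.1.** *Let $\tau$ be a nonzero $a\times b$ matrix with entries in $R$. Suppose that its rows are linearly independent over $k$, and so are its columns. Then the bilinear form $\sum_{i,j}\tau_{ij}(u_i,v_j)$ on $E^a\times E^b$ has rank at least $a+b+d-1$.*

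*Proof.* We consider arbitrary finite-dimensional spaces $W$ with a linear map from $R$ to the alternating forms on $W$. Define $\operatorname{rad}S\subset W$ and $f_W(S)$ as above. Let $p(W)$ be the rank of $\tau$ on $W^a\times W^b$. Write $sv=s(v,-)\in W^*$.

Put $\ell=\dim R$ and $C=\ell^2+\ell$, and fix $\kappa\ge0$. Say that $W$ has *level $w$* if
$$f_W(S)\ge w(\dim S+1)+\kappa\quad\text{for all }0\ne S\subset R.$$

**Claim.** If $W$ has level $w\ge2C$, there is a space $W'$ of level $w-1$ with $p(W')\le p(W)-a-b$.

*Choice of a vector.* Call $S\neq0$ *tight* if $f_W(S)<w(\dim S+1)+\kappa+C$. We choose $v\in W$ with the following properties.

(i) $sv\ne0$ for all nonzero $s\in R$.

(ii) $s(v,\operatorname{rad}S)\ne0$ for all tight $S$ and all $s\in R\setminus S$.

(iii) If $S$ is tight and $\gamma\in\operatorname{End}S$ is nonzero and singular, there is no $u\in W$ with $su=\gamma(s)v$ for all $s\in S$.

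For a fixed parameter $s$, $(S,s)$ or $(S,\gamma)$, the vectors violating the condition form a linear subspace of $W$. In (i) its codimension is at least $2w$. In (ii) its codimension is $f_W(S+ks)-f_W(S)>w-C$.

For (iii), put $S_1=\ker\gamma$ and $S_2=\operatorname{im}\gamma$, and consider the space of solutions $(u,v)$. Every solution has $u\in\operatorname{rad}S_1$. Those with $u=0$ have $v\in\operatorname{rad}S_2$. Those with $v=0$ form a copy of $\operatorname{rad}S$. So the possible $v$ form a subspace of codimension at least
$$f_W(S_1)+f_W(S_2)-f_W(S)>w-C,$$
since $S_1,S_2$ are nonzero and $\dim S_1+\dim S_2=\dim S$.

Thus each codimension exceeds $C$, while the parameters range over varieties of dimension at most $C$. The incidence sets are constructible, so a general $v$ satisfies (i)–(iii).

Put $v^\perp=\{u:R(v,u)=0\}$. It has codimension $\ell$ by (i), and it contains $v$ because the forms are alternating. The forms descend to $W'=v^\perp/kv$.

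*The level of $W'$.* For $0\ne S\subset R$ let $N=\{u\in W:Su\subset Rv\}$. Then
$$f_{W'}(S)=\dim W-\ell-\dim(N\cap v^\perp).$$
The space $N/\operatorname{rad}S$ embeds in $\operatorname{Hom}(S,Rv)$, so $f_{W'}(S)\ge f_W(S)-C$. This suffices if $S$ is not tight.

Let $S$ be tight and $u\in N$. By (i), $su=\gamma(s)v$ for a unique linear map $\gamma:S\to R$. Since $su$ vanishes on $\operatorname{rad}S$, (ii) gives $\gamma(S)\subset S$. Let $\lambda$ be an eigenvalue of $\gamma$. Applying (iii) to $\gamma-\lambda$ and $u-\lambda v$ gives $\gamma=\lambda$. Hence $N=\operatorname{rad}S+kv$.

By (ii), $\operatorname{rad}S\cap v^\perp$ has codimension $\ell-\dim S$ in $\operatorname{rad}S$. Therefore $f_{W'}(S)\ge f_W(S)-\dim S-1$, and $W'$ has level $w-1$.

*The rank on $W'$.* With respect to the flag $kv\subset v^\perp\subset W$, the form $\tau$ has a matrix
$$\begin{pmatrix}0&0&\alpha\\0&\tau_{W'}&*\\ \beta&*&*\end{pmatrix}.$$
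By (i) and the independence of the rows and columns of $\tau$, the blocks $\alpha$ and $\beta$ have ranks $a$ and $b$. So $p(W)\ge p(W')+a+b$. This proves the claim.

Now take $w\ge 2C$ and $\kappa=w(d-1)$. The orthogonal sum $E^{\oplus w}$ has level $w$. Apply the claim $w-2C$ times. On the resulting space, each nonzero entry of $\tau$ has rank at least $\kappa$. Hence
$$w\,p(E)\ge(w-2C)(a+b)+w(d-1).$$
Divide by $w$ and let $w\to\infty$. ∎

We use Proposition 2.1 in the following form. Let $X$ be a finite-dimensional space, and let $0\ne Y\subset X\otimes R$ be a subspace not contained in $X'\otimes R$ for any proper $X'\subset X$. If $Y\subset Z\otimes V$ with $Z\subset X\otimes V$, then
$$\dim Z\ge\dim X+\dim Y+d-1.\tag{1}$$
Indeed, bases of $X$ and $Y$ give a matrix $\tau$ as in the proposition, and its bilinear form has rank at most $\dim Z$.

## 3. Sylvester's inequality

Let $B=T(V)/(R)$. Modules in this section are graded right modules, locally finite and bounded below. Maps have degree zero, and $F,F_0,F_1$ denote finitely generated graded free modules.

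The *inner rank* $\rho(\alpha)$ of $\alpha:F_1\to F_0$ is the least rank of a graded free module through which $\alpha$ factors. Equivalently, it is the least number of homogeneous elements of $F_0$ generating a submodule that contains $\operatorname{im}\alpha$.

For a module $N$, let $H_2(N),H_1(N),H_0(N)$ be the homology of
$$0\to N\otimes R\to N\otimes V\to N\to0,$$
graded by total degree. The presentation of $B$ gives $H_1(B)=0$. The truncated Euler characteristic
$$\chi_e(N)=\sum_{i\le e}\big(\dim H_0(N)_i-\dim H_1(N)_i+\dim H_2(N)_i\big)$$
is additive on short exact sequences.

**Lemma 3.1.** *Suppose $H_2(F)_{\le e}=0$, and let $N\subset F$ be a submodule. Then $N_{\le e}$ lies in a submodule of $F$ generated by at most $\chi_e(N)$ homogeneous elements. If $H_1(N)_{\le e}\ne0$, the bound improves to $\chi_e(N)-(d-1)$.*

*Proof.* We induct on $e$, for all $N$ at once. The statement is trivial for $e\ll0$. Put $Q=F/N$, $g=\dim H_0(N)_e$ and $Y=H_2(Q)_e$. The long exact sequence gives $H_2(N)_e=0$ and $Y\cong H_1(N)_e$. Thus
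$$\chi_e(N)=\chi_{e-1}(N)+g-\dim Y.$$
If $Y=0$, apply the induction hypothesis to $N$ and add $g$ generators of degree $e$.

Otherwise let $X\subset Q_{e-2}$ be minimal with $Y\subset X\otimes R$. Put $Z=\ker(X\otimes V\to Q_{e-1})$, so that $Y\subset Z\otimes V$. Let $N'\supset N$ be the preimage of $XB$ in $F$. Since $\chi_{e-1}(XB)=\dim X-\dim Z$, inequality (1) gives
$$\chi_{e-1}(N')+g\le\chi_{e-1}(N)-\dim Y-(d-1)+g=\chi_e(N)-(d-1).$$
Apply the induction hypothesis to $N'$ and add the same $g$ generators. ∎

**Proposition 3.2.** *The sequence $0\to B\otimes R\to B\otimes V\to B\to k\to0$ is exact. For every $\alpha:F_1\to F_0$, the kernel is free and*
$$\rho(\alpha)+\operatorname{rank}\ker\alpha\le\operatorname{rank}F_1.\tag{2}$$
*If $\operatorname{im}\alpha$ is not free, then*
$$\rho(\alpha)+\operatorname{rank}\ker\alpha\le\operatorname{rank}F_1-(d-1).\tag{3}$$

*Proof.* Suppose that $e$ is minimal with $Y=H_2(B)_e\ne0$. Let $X\subset B_{e-2}$ be minimal with $Y\subset X\otimes R$, and let $Z=\ker(X\otimes V\to B_{e-1})$. By (1), $\chi_{e-1}(XB)=\dim X-\dim Z<0$. This contradicts Lemma 3.1, so the sequence is exact.

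Consequently $B$ has global dimension at most 2 and $H_i(N)=\operatorname{Tor}_i^B(N,k)$. In particular $\ker\alpha$ is free. For large $e$ we have
$$\chi_e(\operatorname{im}\alpha)=\operatorname{rank}F_1-\chi_e(\ker\alpha),$$
and $\chi_e(\ker\alpha)$ counts the basis elements of $\ker\alpha$ of degree at most $e$. Now apply Lemma 3.1 to $\operatorname{im}\alpha$ and let $e\to\infty$. For (3), note that a module is free if and only if its $H_1$ vanishes. ∎

Call $\alpha$ *full* if $\rho(\alpha)$ equals the rank of its source. We need three consequences.

**(F1)** *If $\alpha:F_1\to F_0$ is full, then it is injective, and $\rho(\alpha\beta)=\rho(\beta)$ for all $\beta$.*

Injectivity follows from (2). If $\alpha\beta=\alpha'\beta'$ is a factorization through $F$, then $(\alpha,-\alpha')\binom{\beta}{\beta'}=0$. So (2) gives $\rho(\alpha)+\rho(\beta)\le\operatorname{rank}F_1+\operatorname{rank}F$, that is, $\rho(\beta)\le\operatorname{rank}F$.

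**(F2)** *A block triangular matrix with full diagonal blocks is full.*

In a factorization of $\alpha\oplus\mathrm{id}_F$, the module $F$ splits off the middle term, and $\alpha$ factors through a complement. So $\alpha\oplus\mathrm{id}_F$ is full if $\alpha$ is. The block matrix is a product of such maps and isomorphisms, and (F1) applies.

**(F3)** *An $a\times b$ matrix $\alpha$ with entries in $V$ has, after row and column operations over $k$, an $i\times j$ zero block with $i+j\ge a+b-\rho(\alpha)$.*

In a factorization of $\alpha:B(-1)^b\to B^a$, only middle generators of degrees 0 and 1 contribute. Thus $\alpha=\alpha_0\beta_0+\alpha_1\beta_1$, where $\alpha_0$ and $\beta_1$ are scalar matrices whose ranks sum to at most $\rho(\alpha)$. Take the left kernel of $\alpha_0$ and the right kernel of $\beta_1$.

## 4. Passing to nilpotent quotients

For a graded Lie algebra $\mathfrak g$ finitely generated in degree one, put $U_\nu(\mathfrak g)=U(\mathfrak g/\mathfrak g_{\ge\nu})$. This is a noetherian domain.

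A square matrix over a noetherian domain is *nonsingular* if it acts injectively on columns. Equivalently, it is invertible over the skew field of fractions. This property persists over any larger noetherian domain.

Write $B=U(\mathfrak h)$, where $\mathfrak h$ is the Lie algebra with generators $V$ and relations $R$.

**Proposition 4.1.** *A full homogeneous $a\times a$ matrix $\Pi$ over $B$ is nonsingular over $U_\nu(\mathfrak h)$ for all large $\nu$.*

*Proof.* For a vector $v\ne0$ over $B$, let $|v|$ be its degree in the Poincaré–Birkhoff–Witt (PBW) filtration. Let $\bar v$ be its symbol, a vector over $\operatorname{Sym}\mathfrak h$. Put $|0|=-\infty$. A nonzero element of $\operatorname{Sym}\mathfrak h$ remains nonzero in $\operatorname{Sym}(\mathfrak h/\mathfrak h_{\ge\nu})$ for all large $\nu$. Applying this to a determinant shows:

$(*)$ If $a$ vectors in $B^a$ have linearly independent symbols, then they are right linearly independent over $U_\nu(\mathfrak h)$ for all large $\nu$.

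Let $e\ge0$ bound the PBW degrees of the entries of $\Pi$.

*Step 1: $|v|\le|\Pi v|+ae$ for all $v\in B^a$.*

The PBW filtration consists of graded subspaces, so we may assume that $v$ is nonzero and homogeneous. Put $q=|v|$ and $q'=|\Pi v|$; note that $\Pi v\ne0$ by (F1). Choose $\nu\ge2$ such that $\bar v$ survives, and put $U=U_\nu(\mathfrak h)$. Let $W_s\subset U$ be the PBW filtration. Then $h(s)=\dim W_s$ is a polynomial in $s\ge0$ of positive degree.

Let $B$ act on $U\otimes B$ from the left through the coproduct. This commutes with right multiplication on the factor $B$. For $s'\gg s\gg0$ we obtain maps of graded free right $B$-modules, with suitable shifts:
$$(W_{s-e}\otimes B)^a\oplus(W_{s-q'}\otimes B)\xrightarrow{\ \varphi\ }(W_{s'}\otimes B)^a\xrightarrow{\ \Pi\ }(W_{s'+e}\otimes B)^a,$$
where $\varphi(y,y')=y+vy'$.

The second map is full. To see this, compose it with a graded projection $W_{s'+e}\to W_{s'}$, and order a homogeneous basis of $W_{s'}$ by degree. The composite is block triangular with diagonal blocks $\Pi$, so (F2) applies.

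The image of $\Pi\varphi$ lies in $(W_s\otimes B)^a$, so (F1) gives $\rho(\varphi)\le a\,h(s)$. On the other hand, $\rho(\varphi)$ is at least the rank of $\varphi\otimes_Bk$. The image of this linear map is $W_{s-e}^a+vW_{s-q'}\subset U^a$. For $y\in U$, we have $vy\in W_{s-e}^a$ only if $y\in W_{s-e-q}$. Hence
$$a\,h(s-e)+h(s-q')-h(s-e-q)\le a\,h(s).$$
Comparing leading terms as $s\to\infty$ gives $e+q-q'\le ae$. This proves Step 1.

*Step 2.* Choose $v_1,\dots,v_b\in B^a$, with $b$ maximal, such that the symbols of the $\Pi v_i$ are linearly independent over $\operatorname{Sym}\mathfrak h$. We show that $b=a$.

Let $v\ne0$. Lifting a homogeneous dependence between symbols gives $g\ne0$ and $g_i$ in $B$ such that $v'=vg-\sum v_ig_i$ satisfies $|\Pi v'|\le|\Pi v|+|g|-1$. Repeat this with $v'$, stopping if it is zero. For any $l$ we obtain a vector $v'$ of the same form with $|\Pi v'|\le|\Pi v|+|g|-l$. For large $l$, Step 1 gives $|v'|<|g|$.

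Apply this to each standard basis vector of $B^a$. We find $a$ vectors in $\sum v_iB$ whose symbols are nonzero multiples of the standard basis vectors. By $(*)$ they are independent over the skew field of fractions of some $U_\nu(\mathfrak h)$. Hence $b=a$.

By $(*)$ again, the matrix $\Pi\cdot(v_1,\dots,v_a)$ is nonsingular over $U_\nu(\mathfrak h)$ for all large $\nu$. Therefore so is $\Pi$. ∎

## 5. The Jacobian matrix of a 3-form

Return to $\omega\in\Lambda^3V$. For dual bases $e_i$ of $E$ and $x_i$ of $V$, put
$$\omega_{ijl}=\omega(e_i,e_j,e_l),\qquad r_i=r_{e_i},\qquad M_{il}=\sum_j\omega_{ijl}x_j.$$
Let $x$ be the column of the $x_i$. Then $M^T=-M$. In $T(V)$, the entries of both $Mx$ and $x^TM$ are the $r_i$. In particular,
$$\sum_i[x_i,r_i]=0\quad\text{in }T(V).\tag{4}$$

**Proposition 5.1.** *Assume* (H). *In a suitable basis, the matrix obtained from $M$ by deleting the first row and column is nonsingular over $U_\nu(L)$ for all large $\nu$.*

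*Proof.* By (H), the map $y\mapsto r_y$ is injective. Among all pairs $0\ne I\subset P$ with $\omega(I,P,E)=0$, choose one maximizing $\dim I+\dim P$. Such pairs exist: take $I=P$ to be a line. Put
$$c=\dim I,\qquad m=n-\dim P,\qquad d=m-c.$$
By (H), $d\ge1$.

Choose a basis adapted to $I\subset P\subset E$. Split $x=(z,y,u)$ accordingly, into columns of lengths $c$, $\dim P-c$ and $m$. Put $t=z_1=x_1$. Then
$$M=\begin{pmatrix}0&0&J\\0&\Psi&\Gamma\\J'&\Gamma'&t\Sigma+\Theta\end{pmatrix}.$$
Here $J$ and $J'=-J^T$ involve only $u$. The blocks $\Psi,\Gamma,\Gamma'$ involve only $y$ and $u$. The matrix $\Sigma=(\omega_{i1l})$ is scalar, and $\Theta$ does not involve $t$.

Write $r_I$ and $r_P$ for the spaces of relations indexed by $I$ and $P$. Define
$$B=k\langle u\rangle/(r_I)=U(\mathfrak h),\qquad B'=k\langle y,u\rangle/(r_P)=U(\mathfrak h').$$

*Step 1: $r_I$ has surplus at least $d$, and $r_P$ has surplus at least 1.*

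If $0\ne I'\subset I$, then $I'\subset P\subset\operatorname{rad}r_{I'}$. Maximality gives
$$\dim I'+\dim\operatorname{rad}r_{I'}\le\dim I+\dim P=n-d.$$
It also gives $\operatorname{rad}r_I=P$. If $0\ne P'\subset P$, then $\operatorname{rad}r_{P'}\supset I$ is nonzero, so (H) gives $\dim P'+\dim\operatorname{rad}r_{P'}\le n-1$.

Thus Sections 3 and 4 apply to both $B$ and $B'$.

*Step 2: $\Psi$ is full over $B'$.*

Otherwise (F3) gives subspaces $I\subset P_1,P_2\subset P$ with $\omega(P_1,P_2,E)=0$ and $\dim P_1+\dim P_2>\dim I+\dim P$. The pair $P_1\cap P_2\subset P_1+P_2$ then contradicts maximality.

*Step 3: if $\alpha:F\to B^c$ satisfies $\operatorname{im}J\subset\operatorname{im}\alpha\ne B^c$, then*
$$\operatorname{rank}\ker\alpha\le\operatorname{rank}F-m+1.\tag{5}$$

By Step 1, an $i\times j$ zero block of $J$ has $i+j\le m$. So (F3) gives $\rho(J)=\rho(J')=c$, and hence $\rho(\alpha)=c$. By (3), it suffices to show that $\operatorname{im}\alpha$ is not free.

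Suppose it is free. Then $J=\iota\beta$, where $\iota$ is the matrix of the inclusion $\operatorname{im}\alpha\subset B^c$. Since $Ju=0$, we have $\beta u=0$. By Proposition 3.2, the sequence of row vectors
$$0\to B^c\xrightarrow{\ \cdot J\ }B^m\xrightarrow{\ \cdot u\ }B$$
is exact. So $\beta=\gamma J$ for some $\gamma$, and $(\iota\gamma-1)J=0$ forces $\iota\gamma=1$. This contradicts $\operatorname{im}\alpha\ne B^c$ and proves (5).

Taking $\alpha=J$ shows that $\ker J$ is free of rank at most one. It contains $u$. It contains no nonzero scalar vector, because $\operatorname{rad}r_I=P$. Hence
$$\ker(J:B^m\to B^c)=uB.\tag{6}$$

*Step 4.* Let $J_0$ be $J$ without its first row, and let $J_0'$ be $J'$ without its first column. Put
$$\Phi=\begin{pmatrix}0&J\\J'&\Sigma\end{pmatrix},\qquad \Phi_0=\begin{pmatrix}0&J_0\\J_0'&\Sigma\end{pmatrix}.$$
These are homogeneous; for example, $\Phi$ maps $B(-1)^c\oplus B^m$ to $B(1)^c\oplus B^m$. *We claim that $\Phi_0$ is full over $B$.*

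The first column of $J'$ is $-\Sigma u$, and $Ju=0$. So the first column of $\Phi$ is obtained by multiplying its last $m$ columns by $-u$. Similarly, its first row is $-u^T$ times its last $m$ rows. Hence a factorization of $\Phi_0$ through $F$ extends to a factorization
$$\Phi=\binom{\alpha_1}{\alpha_2}(\beta_1,\beta_2)$$
through $F$, in which the first row of $\alpha_1$ is $-u^T\alpha_2$. In particular $\alpha_1$ is not surjective. We have $\alpha_1\beta_2=J$, $\alpha_1\beta_1=0$ and $\alpha_2\beta_1=J'$. By (5),
$$c=\rho(J')\le\rho(\beta_1)\le\operatorname{rank}\ker\alpha_1\le\operatorname{rank}F-m+1.$$
So $\operatorname{rank}F\ge c+m-1$, which is the size of $\Phi_0$.

*Step 5: $\mathfrak h\to\mathfrak h'$ is injective.*

Let $f\in(B')^m$ satisfy $u^Tf=0$. By the presentation of $B'$, there are columns $a,b$ with $(0,f)=(\Psi b,\ J'a+\Gamma'b)$. Step 2 and (F1) give $b=0$, so $f=J'a$.

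This says that $\operatorname{Tor}_1^B(k,B')=0$. Therefore $B'$ is a free left $B$-module, and $B\to B'$ is injective.

By flatness, (6) also holds over $B'$. Applying the antipode gives, for row vectors $a$ over $B'$,
$$aJ'=0\ \Longrightarrow\ a\in B'u^T.\tag{7}$$

*Step 6: $\mathfrak h'\to L$ is injective.*

The last $m$ relations of $L$ have the form
$$q_i+\sum_{l=1}^c[J'_{il},z_l]\qquad(1\le i\le m),$$
where $q_i$ is a quadratic Lie element in $y,u$. Setting $z=0$ in (4) gives $\sum_i[u_i,q_i]=0$ in $\mathfrak h'$.

Regard $\mathfrak h'$ as a left $B'$-module by the adjoint action. Form the left module
$$X=\Big(\mathfrak h'\oplus\bigoplus_{l=1}^cB'z_l\Big)\Big/\sum_iB'\Big(q_i+\sum_lJ'_{il}z_l\Big).$$
An element of the kernel of $\mathfrak h'\to X$ has the form $\sum a_i\cdot q_i$ with $aJ'=0$. By (7) it lies in $B'\cdot\sum[u_i,q_i]=0$. So $\mathfrak h'\subset X$.

Following a construction like that in [CCT], let
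$$\Lambda=T(X)/(hw-wh-h\cdot w:\ h\in\mathfrak h',\ w\in X).$$
Well-order a basis of $X$ so that a basis of $\mathfrak h'$ comes first. Use the reductions $wh\to hw-h\cdot w$ for basis elements $w>h$ with $h\in\mathfrak h'$. The only ambiguities are the words $whh'$ with $w>h>h'$. Modulo relations of length two, the two reductions of such a word differ by
$$[h,h']\cdot w-h\cdot(h'\cdot w)+h'\cdot(h\cdot w)=0.$$
By the diamond lemma [B], $X$ embeds in $\Lambda$. The elements $z,y,u$ of $X$ satisfy all the relations of $L$ in $\Lambda$. So the injection $\mathfrak h'\to\Lambda$ factors through $L$.

*Step 7: conclusion.*

Let $U'$ be the enveloping algebra of the ideal of $L/L_{\ge\nu}$ spanned by $x_2,\dots,x_n$ and the elements of degree at least 2. Then $U_\nu(L)$ is the Ore extension $U'[t;\operatorname{ad}t]$. By Steps 5 and 6, $U_\nu(\mathfrak h)\subset U_\nu(\mathfrak h')\subset U'$. By Steps 2 and 4 and Proposition 4.1, both $\Psi$ and $\Phi_0$ are nonsingular over $U'$ for all large $\nu$.

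Suppose that columns $a,b,f$ over $U_\nu(L)$ satisfy
$$J_0f=0,\qquad\Psi b+\Gamma f=0,\qquad J_0'a+\Gamma'b+(t\Sigma+\Theta)f=0.$$
Write $a=\sum a_it^i$ with coefficients over $U'$, and likewise for $b$ and $f$. The second equation gives $\deg_tb\le\deg_tf$.

If $(a,f)\ne0$, put $s=\max(\deg_ta,\ \deg_tf+1)$. The first and third equations give $J_0f_{s-1}=0$ and $J_0'a_s+\Sigma f_{s-1}=0$. Thus $\Phi_0$ kills the nonzero vector $(a_s,f_{s-1})$, a contradiction. So $a=f=0$, and then $b=0$. ∎

## 6. Proof of Theorem A

Consider the complex of free right modules
$$K:\qquad0\to A(-3)\xrightarrow{\ x\ }A(-2)^n\xrightarrow{\ M\ }A(-1)^n\xrightarrow{\ x^T\ }A\to0.$$
By the presentation of $A$, it has $H_0=k$ and $H_1=0$.

**Lemma 6.1** (standard; compare [DT]). *The algebra $A$ is 3-CY if and only if $K$ resolves $k$. In that case the $r_i$ are linearly independent, and $A$ is Koszul with Hilbert series $(1-nt+nt^2-t^3)^{-1}$.*

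*Proof.* If $K$ is a resolution, it is minimal and linear, which gives the last sentence. Since $M^T=-M$, the antipode shows that $\operatorname{Hom}_A(K,A)$ resolves the left module $k$.

By PBW, $A^e$ is free on each side over the image of the homomorphism $\delta:A\to A^e$, $x_i\mapsto x_i\otimes1-1\otimes x_i$. Inducing $k$ along $\delta$, on either side, gives the bimodule $A$. So $K\otimes_\delta A^e$ and its dual are both free resolutions of $A$, and $A$ is 3-CY.

Conversely, if $A$ is 3-CY, then $\dim\operatorname{Tor}^A_i(k,k)=\dim\operatorname{Tor}^A_{3-i}(k,k)$ for all $i$. So the $r_i$ are independent and $\ker M$ is free of rank one. This kernel contains $x$ and no nonzero scalar vector, so it equals $xA$. ∎

**(a) ⇒ (b), (c).** Take $\nu$ large. Let $U=U_\nu(L)=A/\mathfrak a$, with skew field of fractions $D$. Suppose $\varphi\in U^n$ and $M\varphi=0$. Put $q=x_1^{-1}\varphi_1\in D$. The vector $\varphi-xq$ is killed by $M$ and has first coordinate zero. By Proposition 5.1, $\varphi=xq$.

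We claim that $q\in U$. Otherwise $U+kq\subset D$ is a left $U$-module, and is an extension of $k$ by $U$. It does not split, because $x_1$ acts injectively on $D$. But $\operatorname{Ext}^i_{U(\mathfrak g)}(k,U(\mathfrak g))=0$ for a finite-dimensional Lie algebra $\mathfrak g$ and $i\ne\dim\mathfrak g$. Here $\dim\mathfrak g\ge3$, a contradiction.

Thus $K\otimes_AU$ has $H_2=H_3=0$. Since $\operatorname{Tor}_2^A(k,U)$ is a quotient of this $H_2$,
$$\operatorname{Tor}_2^A(k,U)=0.\tag{8}$$
By dimension shifting and Shapiro's lemma,
$$\operatorname{Tor}_1^A(k,\mathfrak a)\cong\operatorname{Tor}_2^A(k,U)\cong H_2(L_{\ge\nu},k).\tag{9}$$
So $\mathfrak a$ is a free left module. Also $L_{\ge\nu}$ is free, since a positively graded Lie algebra is free exactly when its $H_2$ vanishes.

By induction, each power $\mathfrak a^i$ is a free left $A$-module. So $\mathfrak a^i/\mathfrak a^{i+1}$ is a free left $U$-module, and $K\otimes_AA/\mathfrak a^i$ has $H_2=H_3=0$ for all $i$. Since $\mathfrak a^i\subset A_{\ge i}$, the same holds for $K$. By Lemma 6.1, $A$ is 3-CY.

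**(b) ⇒ (c).** This follows from (9), which holds for every $\omega$ and $\nu$.

**(c) ⇒ (a).** Let $D$ be the skew field of fractions of $A/\mathfrak a$. By Lemma 6.1 and the freeness of $\mathfrak a$, we have $H_2(K\otimes_AA/\mathfrak a)=0$. So the kernel of $M:E\otimes D\to V\otimes D$ is $xD$.

Suppose that $I,P$ violate (H). The map $M$ sends $I\otimes D$ into the kernel of multiplication $P^\perp\otimes D\to D$, where $P^\perp\subset V$ is the annihilator of $P$.

If $P^\perp$ has nonzero image in $D$, this kernel has dimension $n-\dim P-1<\dim I$. Then some nonzero $xq$ lies in $I\otimes D$, which means that $I^\perp$ has zero image in $D$. Interchanging $I$ and $P$ if necessary, we may therefore assume that $P^\perp$ has zero image in $D$.

The entries of $M|_I$ lie in $P^\perp$, so $I\otimes D\subset xD$. Hence $\dim I=1$ and $\dim P\ge n-1$. For $0\ne y\in I$, the alternating form $r_y$ then has rank at most one, so it is zero. This contradicts Lemma 6.1.

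**The remaining assertions.** Koszulity and the Hilbert series come from Lemma 6.1. Piontkovski's criterion [P, Prop. 3.2] says that a connected graded algebra is graded right coherent if it has a graded ideal, free as a left module, with right noetherian quotient. Apply it to $\mathfrak a\subset A$, and also to $\mathfrak a[s]\subset A[s]$, where $s$ is a central variable of degree one.

Given a finitely generated right ideal of $A$, homogenize its generators in $A[s]$. The resulting graded right ideal is finitely presented. Setting $s=1$ is an exact functor on graded modules, so the original ideal is finitely presented. (This is the Rees ring argument of [ST].) The antipode gives the left-handed statements.

Finally, $A$ is coherent and regular with Gorenstein parameter 3. For such algebras, [MM, Thm. 4.14] identifies $D^b(\operatorname{qgr}A)$ with the derived category of the Beilinson algebra, which is the matrix algebra in the statement. ∎

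*Remark.* Exactness of $K$ and the vanishing (8) descend along field extensions. So all consequences of (H) in Theorem A hold over any field over which $\omega$ is defined.

## 7. Proofs of Corollary B and Proposition C

**Lemma 7.1.** *If $\omega$ is indecomposable and violates* (H), *there are $0\ne I\subset P$ with $\omega(I,P,E)=0$ and $\dim I+\dim P=n$. Moreover, $\omega$ is not semistable.*

*Proof.* A pair violating (H) has $I\cap P\ne0$, since otherwise it would decompose $\omega$. Replace it by $(I\cap P,I+P)$. Now $P\ne E$, because a nonzero $y$ with $r_y=0$ would split off a summand. Shrink $I$ until the dimensions sum to $n$.

In an adapted basis, assign weights $w_i=-2,0,1$ to $I$, $P/I$, $E/P$ respectively. Then
$$w_i+w_j+w_l\ge0\ \text{ whenever }\omega_{ijl}\ne0,\qquad\sum_iw_i<0.\tag{10}$$
Subtracting the mean weight and clearing denominators gives a one-parameter subgroup of $SL(E)$ that sends $\omega$ to $0$. ∎

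**Proof of Corollary B.**

(1) Write $\omega=\omega_1\oplus\dots\oplus\omega_s$ with indecomposable summands. By the Hilbert–Mumford criterion, a summand that is not semistable would admit weights as in (10). Extending them by zero would destabilize $\omega$. So each $\omega_i$ is semistable, and it satisfies (H) by Lemma 7.1.

The algebra $A$ is the free product of the algebras $A^{(i)}=A(\omega_i)=U(L^{(i)})$. It is free over each of them, and its augmentation ideal is $\bigoplus_iA^{(i)}_{+}\otimes_{A^{(i)}}A$. Hence $A$ is Koszul and $\dim\operatorname{Tor}_3^A(k,k)=s$. So it is 3-CY exactly when $s=1$.

By PBW, $U_\nu(L)$ is free over each $U_\nu(L^{(i)})$. So for large $\nu$, (8) gives
$$\operatorname{Tor}_2^A(k,U_\nu(L))=\bigoplus_i\operatorname{Tor}_2^{A^{(i)}}(k,U_\nu(L))=0.$$
Coherence follows as in Section 6.

(2) By Kempf's theorem [K], the stabilizer of a nonzero vector that is not semistable lies in a proper parabolic subgroup. Irreducibility therefore implies that $\omega$ is semistable. It also implies that $y\mapsto r_y$ is injective.

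Consider the endomorphisms $a$ of $E$ with $\omega(au,v,w)=\omega(u,av,w)$ for all $u,v,w$. Any two of them commute, because
$$\omega(abu,v,w)=\omega(bu,av,w)=\omega(u,av,bw)=\omega(au,v,bw)=\omega(bau,v,w).$$
So only finitely many are idempotent. The connected group fixes each such idempotent, which is then $0$ or $1$ by irreducibility. A decomposition of $\omega$ would give another one. So $\omega$ is indecomposable, and Lemma 7.1 gives (H).

(3) Failure of (H) is a closed condition, since Grassmannians are projective. It remains to show that the decomposable forms, and the forms with a flag as in Lemma 7.1, have positive codimension.

A decomposition with $\dim E'=a$ depends on $2a(n-a)$ parameters. It imposes $a(n-a)(n-2)/2$ independent linear conditions on $\omega$, which is more when $n\ge7$.

For a flag as in Lemma 7.1, put $c=\dim I$ and $p=n-2c$. Then $c+p\ge4$, and the flag depends on $c(2p+c)$ parameters. Counting vanishing coefficients with exactly one or two indices in $I$, it imposes at least
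$$\frac{cp(n-1)}2+\binom c2(c+p)\ \ge\ c(3p+2c-2)\ >\ c(2p+c)$$
independent conditions.

(4) A general $r_y$ has kernel $ky$. So no nonzero vector has zero contraction, and nonzero subspaces $I,P$ with $\omega(I,P,E)=0$ are proper. For general $y$ they embed as mutually orthogonal subspaces of the symplectic space $E/ky$. Hence $\dim I+\dim P\le n-1$. ∎

**Proof of Proposition C.** The space $R$ of relations has basis
$$[u_i,w_j],\qquad\sum_j[w_j,z_{ij}],\qquad\sum_i[z_{ij},u_i].$$
Order the generators by $w_1>w_2>z_{11}>z_{12}>z_{21}>z_{22}>u_1>u_2$. The leading words are $w_ju_i$, $w_1z_{i1}$ and $z_{1j}u_1$. Their only overlap is $w_1z_{11}u_1$, so there are $n^3-2n^2+1$ reduced words of length three. On the other hand,
$$\dim A_3=n^3-2n^2+\dim(R\otimes V\cap V\otimes R),$$
and the intersection contains $\omega$. So the intersection is $k\omega$, and the relations form a Gröbner basis. Hence $A$ is Koszul with $\dim\operatorname{Tor}_3^A(k,k)=1$. Since $A$ is a domain, $K$ is a resolution, and $A$ is 3-CY by Lemma 6.1.

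The algebra $B=k\langle u_1,u_2\rangle\otimes k\langle w_1,w_2\rangle$ is a retract of $A$, by setting $z=0$. By PBW, $A$ is free over it. We use the well-known incoherence of $B$, which also underlies the examples of Roos and Gélinas (see [G]).

Let $\mathfrak b$ be the right ideal of $B$ generated by $u_1-w_1$, $u_2$ and $w_2$. In $B/\mathfrak b$ the classes of $u_1^a$ and $w_1^a$ agree, and they are killed by $u_2$ and $w_2$. So they span. They are independent, as the map to $k[t]$ with $u_1,w_1\mapsto t$ and $u_2,w_2\mapsto0$ shows. Therefore the finitely presented module $A/\mathfrak bA$ has Hilbert series
$$\frac{(1-2t)^2}{1-t}\,H_A(t).$$
If $A$ were graded coherent, this module would have a finite resolution by finitely generated free modules. Then $(1-2t)^2/(1-t)$ would be a polynomial, which it is not. ∎

Smith asked whether $A\otimes A$ is graded coherent for the octonionic algebra. It is not. Two of the generators of $A$ generate a free algebra [S, Lemma 4.1], so $A\otimes A$ is free over a copy of $B$, and the same argument applies.

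## References

[B] G. Bergman, The diamond lemma for ring theory, *Adv. Math.* 29 (1978).

[CCT] D. Calaque, A. Căldăraru, J. Tu, PBW for an inclusion of Lie algebras, *J. Algebra* 378 (2013).

[DS] W. Dicks, E. Sontag, Sylvester domains, *J. Pure Appl. Algebra* 13 (1978).

[DT] M. Dubois-Violette, B. Torrecillas, Quadratic algebras associated with exterior 3-forms, *J. Noncommut. Geom.* 19 (2025), 1515–1543.

[FS] S. P. Fisher, P. Sánchez-Peralta, On the top-dimensional $L^2$-Betti number of residually poly-$\mathbb Z$ groups, arXiv:2601.18594.

[G] V. Gélinas, *Contributions to the stable derived categories of Gorenstein rings*, thesis, University of Toronto, 2018; arXiv:2610.32074.

[HVZ] J.-W. He, F. Van Oystaeyen, Y. Zhang, Graded 3-Calabi–Yau algebras as Ore extensions of 2-Calabi–Yau algebras, *Proc. Amer. Math. Soc.* 143 (2015), 1423–1434.

[J] A. Jaikin-Zapirain, The universality of Hughes-free division rings, *Selecta Math.* 27 (2021).

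[K] G. Kempf, Instability in invariant theory, *Ann. of Math.* 108 (1978).

[MM] H. Minamoto, I. Mori, The structure of AS-Gorenstein algebras, *Adv. Math.* 226 (2011).

[P] D. Piontkovski, Coherent algebras and noncommutative projective lines, *J. Algebra* 319 (2008).

[S] S. P. Smith, A 3-Calabi–Yau algebra with $G_2$ symmetry constructed from the octonions, arXiv:1104.3824.

[SA] M. Suárez-Álvarez, 3-Calabi–Yau algebras from Steiner triple systems, preprint, 2011; as described in R. Berger, A. Pichereau, arXiv:1107.4472.

[ST] S. J. Sierra, J. Timmins, On coherence of enveloping algebras of infinite-dimensional Lie algebras, arXiv:2611.27824.
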